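# Absence of embedded eigenvalues for non-negatively curved manifolds with slowly decaying curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Laplacian of a complete manifold of non-negative sectional curvature and Euclidean volume growth has purely absolutely continuous spectrum if the curvature decays like $d^{-\mu}$, $\mu>4/3$, where $d$ is the distance to a point. With the corresponding bounds on derivatives of the curvature it suffices that $\mu>2/3$. In that case we also exclude positive eigenvalues and singular continuous spectrum for differential forms of every degree. This proves Yau's conjecture on the point spectrum for a class of manifolds with singular cones at infinity. The main ingredient is an averaged Busemann function whose Hessian dominates a large multiple of the Ricci tensor.

**Contents**

1. Introduction and results
2. Reduction to an almost convex escape function
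3. Construction of the escape function

Appendix A. Examples

## 1. Introduction and results

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n\ge2$, and consider
$$H=-\Delta\quad\text{on }L^2(M).$$
Yau [Ya] conjectured that if the sectional curvature is non-negative, then $\sigma(H)=[0,\infty)$ and $H$ has no eigenvalues. The first assertion holds even for non-negative Ricci curvature [Wa]. The second fails under the Ricci condition [Do3], and Hua and Qin [HQ] recently disproved it for positive sectional curvature. Their example is asymptotically cylindrical, so its volume grows linearly. We study the opposite case of Euclidean volume growth.

### 1.1. Conditions and main results

Fix $o\in M$, put $d=\operatorname{dist}(o,\cdot)$, and let $R$ be the curvature tensor.

**Condition 1.1.** The sectional curvature is non-negative, and there is $v_0>0$ such that $\operatorname{vol}B(o,t)\ge v_0t^n$ for all $t>0$.

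**Condition 1.2.** One of the following holds as $d\to\infty$.

* **(A)** $|R|=O(d^{-\mu})$ for some $\mu>4/3$.
* **(B)** $|\nabla^kR|=O(d^{-\mu(1+k/2)})$ for some $\mu>2/3$ and all $k\ge0$.

**Theorem 1.3.** *Suppose Conditions 1.1 and 1.2. Then $-\Delta$ has no eigenvalues, and its spectrum $[0,\infty)$ is purely absolutely continuous.*

**Theorem 1.4.** *Suppose Conditions 1.1 and 1.2 (B). Then in every degree the Hodge Laplacian has no positive eigenvalues and no singular continuous spectrum.*

Absence of eigenvalues under non-negative curvature is known for rotationally symmetric metrics [Es, DG]. It is also known for manifolds with a pole whose radial curvature is at most a small multiple of $d^{-2}$ [EF, Li]. The result closest to ours is due to Donnelly [Do1, Do2], who assumes non-negative Ricci curvature, Euclidean volume growth and $|R|=O(d^{-2})$.

Quadratic decay forces the cones at infinity to be $C^{1,\alpha}$ Riemannian manifolds away from the vertex. Under the sectional curvature condition, Theorem 1.3 lowers the exponent $2$ and removes this restriction. Appendix A shows that the graph of any norm on $\mathbb R^n$, for instance a polyhedral one, is the cone at infinity of a manifold covered by both theorems. We assume neither a pole nor a rate of convergence to the cone. We do not settle whether Condition 1.2 can be omitted altogether.

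Both theorems follow from the next statement, whose hypothesis is given in Section 2.

**Proposition 1.5.** *Let $H=\nabla^*\nabla+V$ satisfy Condition 2.1. Then $H$ is purely absolutely continuous on $(0,\infty)$. In particular it has no positive eigenvalues.*

This is a variant of known commutator criteria, cf. [Xa, Do2, IS1]. The exponential weights go back to [FHHH]. The use of convexity of an approximate distance function $r$ to control the radial derivative of $|\nabla r|^2$ is taken from Ito and Skibsted [IS1, IS2]. For absolute continuity we use the Putnam–Kato argument with a rescaled weight, as in Gérard [Ge].

The main work is to construct $r$, which we do in Section 3. We first obtain a uniformly convex function $F\asymp d^2$ by averaging squares of Busemann functions. Producing strict convexity by averaging distance functions is Perelman's idea [Pe], see also [Ka]. Averaged Busemann functions appear in [PS] for manifolds without focal points.

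The function $F$ need not be smooth, while the commutator contains its bi-Laplacian. To make that term small we mollify at a scale $s\gg d^{1/3}$, at a cost of order $d\,s\,|R|$ in convexity. Under (A) this cost tends to zero. Under (B) it may be unbounded, but we show that it is controlled by $d\,s\operatorname{Ric}$ as a quadratic form. It is then absorbed by a lower bound $\nabla^2F\gtrsim d\,L\operatorname{Ric}$ with $L\gg s$.

### 1.2. Local geometry and notation

Positive constants are denoted by $c$ and $C$. Decreasing $\mu$, we assume $\mu<2$, and we put
$$a=\mu/2,\qquad \ell=d^{\,a}.$$
By the Bishop–Gromov inequality, $\operatorname{vol}B(x,t)\ge v_0t^n$ for all $x$ and $t$. A two-sided curvature bound and a lower volume bound on a ball bound the injectivity radius at its centre from below [CGT]. Hence $\operatorname{inj}(x)\ge c\ell(x)$ for large $d(x)$.

For $s\ll\ell$, comparison gives on $B(x,s)$
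$$g_{ij}=\delta_{ij}+O(s^2/\ell^2),\qquad \nabla^2\operatorname{dist}(x,\cdot)^2=2g+O(s^2/\ell^2),\tag{1.1}$$
the first formula being in normal coordinates. Under (B), the metric $\ell(x)^{-2}g$ has bounded geometry of all orders on a ball of fixed radius about $x$, uniformly in $x$.

We write $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$, with the sign for which $R(X,Y,Y,X)\ge0$. The operator $R(\cdot,\xi)\xi$ is non-negative with trace $\operatorname{Ric}(\xi,\xi)$. This gives the first of the bounds
$$|R(\cdot,\xi,\xi,\cdot)|\le \operatorname{Ric}(\xi,\xi),\qquad |R(\xi,\cdot,\cdot,\cdot)|\le C\ell^{-1}\operatorname{Ric}(\xi,\xi)^{1/2}.\tag{1.2}$$
For the second, the Cauchy–Schwarz inequality for the non-negative form $R(\cdot,Y,Y,\cdot)$ bounds $R(\xi,Y,Y,Z)$. Polarization then bounds $S(X,Y,Z)=R(\xi,X,Y,Z)+R(\xi,Y,X,Z)$. Finally, the first Bianchi identity gives $3R(\xi,X,Y,Z)=S(X,Y,Z)-S(X,Z,Y)$.

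## 2. Reduction to an almost convex escape function

Conditions 1.1 and 1.2 are not used in this section. Let $H=\nabla^*\nabla+V$ act on a Hermitian bundle over $M$ with a metric connection of curvature $\Omega$. The potential $V$ is smooth, symmetric and bounded, so $C_c^\infty$ is a core for $H$.

**Condition 2.1.** There are a smooth proper function $r\ge1$, a continuous quadratic form $Q\ge0$ on $TM$, and constants $c_0>0$ and $\varepsilon\in(0,1]$ such that, with $w=r^2/2$:

1. $|\nabla r|\le C$, $\ \liminf_{r\to\infty}|\nabla r|>0$ and $|\nabla^2r|\le Cr^{-\varepsilon}$.
2. $\nabla^2w\ge Q+(c_0-Cr^{-\varepsilon})g$ and $r\nabla^2r\ge Q-Cr^{-\varepsilon}g$.
3. $\Delta w=\rho_0+\rho_1+\rho_2$ with smooth real functions satisfying
$$|\rho_0|+|\nabla\rho_1|+|\Delta\rho_2|\le Cr^{-\varepsilon},\qquad |\rho_1|+|\rho_2|+|\nabla\rho_2|\le Cr^{1-\varepsilon}.$$
4. $|V|+|\nabla_{\nabla w}V|\le Cr^{-\varepsilon}$ and $|\Omega(\xi,\nabla w)|^2\le Cr^{-2\varepsilon}(Q+g)(\xi,\xi)$.

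For the scalar Laplacian, (4) is void. We write $D=\nabla_{\nabla w}$.

### 2.1. Commutator estimate

**Lemma 2.2.** *Let $q=q(r)$ and $p=(rq)'$ satisfy $0<p\le q$ and $|r^2q''|\le C_0q$. Put*
$$A_0=2qD+\operatorname{div}(q\nabla w),\qquad A=A_0-q\rho_0 .$$
*Then for $\psi\in C_c^\infty$*
$$\operatorname{Re}\langle H\psi,A\psi\rangle\ge\int\Big(2c_0p|\nabla\psi|^2-Cqr^{-\varepsilon}\big(|\nabla\psi|^2+|\psi|^2\big)\Big),\tag{2.1}$$
*where $C$ depends on $q$ only through $C_0$.*

*Proof.* For $X=q\nabla w$ we have
$$\nabla X=p\nabla^2w+(q-p)\,r\nabla^2r\ \ge\ qQ+(c_0p-Cqr^{-\varepsilon})g .$$
Write $A=2\nabla_X+\alpha$, where $\alpha=(q\rho_1+Dq)+q\rho_2$. Integration by parts gives
$$\begin{aligned}\operatorname{Re}\langle H\psi,A\psi\rangle=\int\Big(&2(\nabla X)(\nabla\psi,\nabla\psi)-q\rho_0\big(|\nabla\psi|^2+\langle V\psi,\psi\rangle\big)-\langle(\nabla_XV)\psi,\psi\rangle\\&+2\operatorname{Re}\sum_i\langle\Omega(e_i,X)\psi,\nabla_{e_i}\psi\rangle+\tfrac12\nabla\alpha\cdot\nabla|\psi|^2\Big).\end{aligned}$$
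In an orthonormal basis $(e_i)$ diagonalizing $Q$, the term containing $\Omega$ is bounded in modulus by
$$2qQ(\nabla\psi,\nabla\psi)+Cqr^{-\varepsilon}\big(|\nabla\psi|^2+|\psi|^2\big).$$
Since $|rq'|=q-p\le q$ and $Dq=rq'|\nabla r|^2$, we also have
$$|\nabla(q\rho_1+Dq)|+|\Delta(q\rho_2)|\le Cqr^{-\varepsilon}.$$
One more integration by parts in the contribution from $q\rho_2$ yields (2.1). ∎

### 2.2. Absence of positive eigenvalues

Suppose $\phi\in\mathcal D(H)$ and $H\phi=E\phi$ with $E>0$. For $\sigma,\delta,\Lambda>0$ and $\gamma\in(0,1/2]$, define a bounded function $\Theta=\Theta(r)$ by
$$\Theta(0)=0,\qquad\Theta'(r)=\sigma(1+\delta r)^{-\gamma}(1+\delta r/\Lambda)^{-2}.$$
With $t=\delta r$,
$$r\Theta''=-\Big(\frac{\gamma t}{1+t}+\frac{2t}{\Lambda+t}\Big)\Theta'.$$
Since $t/(\Lambda+t)\le(t/\Lambda)^{2\gamma}$, it follows that
$$|r\Theta''|\le3\Theta',\qquad r\Theta'\Theta''\ge-\gamma\Theta'^2-2\sigma^2\Lambda^{-2\gamma}.\tag{2.2}$$

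The conjugated operator is
$$H_\Theta:=e^{\Theta}(H-E)e^{-\Theta}=H-U+B,\qquad U=E+|\nabla\Theta|^2,\quad B=2\nabla_{\nabla\Theta}+\Delta\Theta .$$
We use Lemma 2.2 with $q=1$. Put $m=\Theta'/r$. Then $B=mA+k$, where $k=Dm+m\rho_0$, and $|k|\le Cm$ by (2.2). For $\psi\in C_c^\infty$ we therefore have
$$\operatorname{Re}\langle B\psi,A\psi\rangle\ge-C\int m|\psi|^2,\qquad-\operatorname{Re}\langle U\psi,A\psi\rangle=\int(DU+\rho_0U)|\psi|^2 .$$
By (2.2) and the lower bound on $\nabla^2r$,
$$DU=2r\Theta'\Theta''|\nabla r|^4+2\Theta'^2\,r\nabla^2r(\nabla r,\nabla r)\ge-C(\gamma+r^{-\varepsilon})U-C\sigma^2\Lambda^{-2\gamma}.$$
Since $B$ is skew-symmetric, these bounds and (2.1) give
$$\begin{aligned}\operatorname{Re}\langle H_\Theta\psi,(A-c_0)\psi\rangle\ge{}&\int(c_0-Cr^{-\varepsilon})|\nabla\psi|^2\\&+\int\Big(\big(c_0-C\gamma-Cr^{-\varepsilon}\big)U-Cm-C\sigma^2\Lambda^{-2\gamma}\Big)|\psi|^2 .\end{aligned}$$
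Here $C$ may depend on $E$, but not on $\sigma,\delta,\gamma,\Lambda$. For large $r$ we have $m\le(1+\Theta'^2)/r\le CU/r$.

Fix first $\gamma$ small and then $\nu$ large, independently of $\sigma$ and $\delta$. Next choose $\Lambda=\Lambda(\sigma)$ large. Then
$$\operatorname{Re}\langle H_\Theta\psi,(A-c_0)\psi\rangle\ge\frac{c_0E}2\int_{r\ge\nu}|\psi|^2-C\int_{r<\nu}\big(|\nabla\psi|^2+(1+\sigma^2)|\psi|^2\big).\tag{2.3}$$

Apply (2.3) to $\psi_j=\zeta(r/j)e^\Theta\phi$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The section $H_\Theta\psi_j$ is supported in $\{j\le r\le2j\}$. On that set
$$|H_\Theta\psi_j|\le C_\Theta\, j^{-1}(|\phi|+|\nabla\phi|),\qquad|(A-c_0)\psi_j|\le C_\Theta\, j\,(|\phi|+|\nabla\phi|).$$
Since $\phi,\nabla\phi\in L^2$, the left side of (2.3) tends to zero as $j\to\infty$. Letting afterwards $\delta\to0$, so that $\Theta\uparrow\sigma r$, we obtain
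$$\int_{r\ge\nu}e^{2\sigma(r-\nu)}|\phi|^2\le C(1+\sigma^2)\quad\text{for all }\sigma>0 .$$
Thus $\phi=0$ on $\{r>\nu\}$. By Aronszajn's unique continuation theorem [Ar], a solution of $H\phi=E\phi$ vanishing on a non-empty open set vanishes identically. Hence $\phi=0$.

### 2.3. Absolute continuity

Fix $E>0$. For large $\nu$ put
$$W=(1+r^2/\nu^2)^{-(1+\varepsilon)/4},\qquad q(r)=\int_0^1W(\theta r)^2\,d\theta .$$
Lemma 2.2 applies with $p=W^2$, uniformly in $\nu$. We have $q\le C\min(1,\nu/r)$, and
$$qr^{-\varepsilon}\le C(r^{-\varepsilon}+\nu^{-\varepsilon})W^2,\qquad|\nabla W|+|\Delta W|\le C\nu^{-1}W^2 .\tag{2.4}$$
For fixed $\nu$ the skew-symmetric operator $A_0$ has bounded coefficients. Hence (2.1) extends to $\mathcal D(H)$.

For $\psi\in\mathcal D(H)$ put $u=W\psi$ and $Ku=r^{-\varepsilon/2}(u,\nabla u,Hu)$. From (2.1), (2.4) and $|A_0-A|\le Cqr^{-\varepsilon}$ we get
$$\operatorname{Re}\langle H\psi,A_0\psi\rangle\ge c_0\langle u,Hu\rangle-C_1\|Ku\|^2-C\nu^{-\varepsilon}\|(H+i)u\|^2 .\tag{2.5}$$
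By local elliptic regularity, $Kf(H)$ is compact for $f\in C_c^\infty(\mathbb R)$. We have shown that $E$ is not an eigenvalue. We can therefore fix $f\in C_c^\infty((E/2,2E))$ with $0\le f\le1$ and $f=1$ on an open interval $I\ni E$, such that
$$C_1\|Kf(H)\|^2\le c_0E/8 .$$

We claim that for $\psi\in\operatorname{Ran}1_I(H)$
$$\|(H+i)(u-f(H)u)\|\le C\nu^{-1}\|u\| .\tag{2.6}$$
Let $G=(H-z)^{-1}$, with $z$ non-real and in a bounded set. Put $W_\delta=W+\delta$ for $0<\delta\le1$. By (2.4), $[H,W_\delta^{-1}]$ and $[H,W]W^{-1}$ are first order operators with coefficients $O(\nu^{-1})$, uniformly in $\delta$. Letting $\delta\to0$ in
$$W_\delta G\psi=GW_\delta\psi-W_\delta G[H,W_\delta^{-1}]GW_\delta\psi$$
gives $\|(H+i)WG\psi\|\le C|\operatorname{Im}z|^{-2}\|u\|$. Since $[W,G]\psi=G\,[H,W]W^{-1}\,WG\psi$, it follows that
$$\|(H+i)[W,G]\psi\|\le C\nu^{-1}|\operatorname{Im}z|^{-3}\|u\| .$$
Now $u-f(H)u=[W,f(H)]\psi$, so the Helffer–Sjöstrand formula proves (2.6).

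By (2.5) and (2.6) we can fix $\nu$ so that
$$\operatorname{Re}\langle H\psi,A_0\psi\rangle\ge\tfrac14c_0E\,\|W\psi\|^2\quad\text{for }\psi\in\operatorname{Ran}1_I(H).$$
For $\psi_t=e^{-itH}\psi$, the bounded function $\langle\psi_t,iA_0\psi_t\rangle$ has derivative $-2\operatorname{Re}\langle H\psi_t,A_0\psi_t\rangle$. Hence $\int_{\mathbb R}\|W\psi_t\|^2dt<\infty$.

For every $\phi\in\operatorname{Ran}W$, the measure $\langle\phi,1_{(\cdot)}(H)\psi\rangle$ thus has a square integrable Fourier transform and is absolutely continuous. Since $\operatorname{Ran}W$ is dense, $\psi$ belongs to the absolutely continuous subspace. This proves Proposition 1.5. ∎

## 3. Construction of the escape function

We now assume Conditions 1.1 and 1.2 and verify Condition 2.1. It is enough to define $r$ for large $d$ and extend it smoothly. Choose exponents with
$$\tfrac13<a_0<2a-1\ \text{ under (A)},\qquad\tfrac13<a_0<a_1<a\ \text{ under (B)}.$$
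Under (B) put $L=d^{\,a_1}$.

The smoothing scale is a smooth function $s\asymp d^{\,a_0}$ such that
$$|\nabla s|\le Cs/d,\qquad|\nabla^2s|\le Cs/(d\ell),\tag{3.1}$$
and, under (B), $|\nabla^ks|\le C_ks^{1-k}$ for all $k$.

To construct $s$, cover the region of large $d$ by balls $B(x_i,c\ell(x_i))$ whose doubles have bounded overlap. Normalizing cutoffs of the functions $\operatorname{dist}(x_i,\cdot)$ gives a partition of unity $(\varphi_i)$. The function $\tilde d=\sum_i\varphi_i\,d(x_i)$ satisfies $|\tilde d-d|\le C\ell$. It also satisfies $|\nabla^k\tilde d|\le C_k\ell^{1-k}$ for $k=1,2$, and for all $k\ge1$ under (B). We take $s=\tilde d^{\,a_0}$.

### 3.1. Averaged Busemann functions

For $z\in M$ put $b_z(x)=d(z)-\operatorname{dist}(x,z)$. Then $|b_z|\le d$. Let $m_j$ be the normalized volume measure on $B(o,j)$.

**Lemma 3.1.** *There are $t_0,c>0$ such that, for $d(x)\ge t_0$ and $j\ge4d(x)$, the set*
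$$E_j(x)=\{z\in B(o,j):\ b_z(x)\ge d(x)/2,\ \operatorname{dist}(x,z)\ge j/5\}$$
*satisfies $m_j(E_j(x))\ge c$.*

*Proof.* For minimizing unit speed geodesics $\alpha,\beta$ from $o$, put $h_t(\alpha,\beta)=\operatorname{dist}(\alpha(t),\beta(t))/t$. By Toponogov's theorem, $h_t$ is non-increasing in $t$ and at most $|\alpha'(0)-\beta'(0)|$. On the compact set of pairs of rays the functions $h_t$ are therefore equicontinuous and converge uniformly as $t\to\infty$.

By compactness, the initial direction of a sufficiently long minimizing geodesic is close to that of a ray. With $\theta=1/20$ we can thus choose $t_0$ with the following two properties.

* $h_t(\alpha,\beta)\le h_{t'}(\alpha,\beta)+\theta$ whenever $t_0\le t\le t'$ and both geodesics minimize up to time $t'$.
* For every $x$ with $t=d(x)\ge t_0$ there is a ray $\gamma$ from $o$ with $\operatorname{dist}(x,\gamma(t))\le\theta t$.

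Take such $x$ and $\gamma$. Let $z\in B(\gamma(j/2),\theta j)$, and write $z=\beta(t')$ with $t'=d(z)$. Then $t'\ge9j/20\ge t$ and $\operatorname{dist}(z,\gamma(t'))\le2\theta j\le5\theta t'$. Hence $\operatorname{dist}(x,\beta(t))\le7\theta t$, which gives $b_z(x)\ge(1-7\theta)t\ge t/2$. Also $\operatorname{dist}(x,z)\ge t'-t\ge j/5$.

So $E_j(x)$ contains a ball of radius $\theta j$, whose volume is at least $v_0(\theta j)^n$. ∎

For $z\ne x$ outside the cut locus of $x$, let $v_z=\nabla b_z(x)$ be the unit vector pointing to $z$. Let $\omega_{j,x}$ be the image of $m_j|_{E_j(x)}$ under $z\mapsto v_z$. This measure on the unit sphere has mass at least $c$. By Bishop's inequality its density is at most $C$.

Consequently, for every $N$ there is $c_N>0$ such that all polynomials $\pi(t,v)$ of degree at most $N$ satisfy
$$\int_0^1\!\!\int|\pi(t,v)|\,d\omega_{j,x}(v)\,dt\ge c_N\sup_{[0,1]\times S^{n-1}}|\pi| .\tag{3.2}$$
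Indeed, otherwise we could pass to a limit of normalized polynomials and a weak-$*$ limit of densities. The limit would be a non-zero real analytic function on $[0,1]\times S^{n-1}$ vanishing on a set of positive measure, which is impossible.

**Proposition 3.2.** *There is a function $F$ on $M$ such that $\sqrt F$ is $1$-Lipschitz and $cd^2\le F\le d^2$ for large $d$. Along every smooth curve $y(t)$ in the region of large $d$, the function $\Phi=F\circ y$ satisfies, as a distribution,*
$$\Phi''\ge c_1|\dot y|^2+\mathcal E,\qquad\Phi''-2\lambda\Phi'+2\lambda^2\Phi\ge\mathcal E\quad\text{for all }\lambda\in\mathbb R .\tag{3.3}$$
*Here $c_1>0$ and $\mathcal E=\Gamma(\dot y,\dot y)-2d\,|\nabla_t\dot y|$, where*
$$\Gamma=0\ \text{ under (A)},\qquad\Gamma=c\,d\,L\operatorname{Ric}-Cd^{-1}g\ \text{ under (B)}.$$

*Proof.* Put
$$F_j(x)=\int\max(b_z(x),0)^2\,dm_j(z).$$
The functions $\sqrt{F_j}$ are $1$-Lipschitz and at most $d$. Let $F$ be a locally uniform limit of a subsequence of $(F_j)$. Lemma 3.1 gives $F\ge cd^2$.

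Cut loci are null sets, so $\Phi_j=F_j\circ y$ is $C^1$ by dominated convergence, with
$$\Phi_j'=\int_{b_z>0}2b_z\langle v_z,\dot y\rangle\,dm_j .$$
Write $l_z=\operatorname{dist}(y(t),z)$. Since $\nabla^2\operatorname{dist}(\cdot,z)^2\le2g$ in the barrier sense, the symmetric second difference quotients of $b_z\circ y$ at $t$ are bounded below by $-C(1+l_z^{-1})$. The same holds for those of $\max(b_z\circ y,0)^2$. This minorant is integrable. Fatou's lemma therefore bounds the lower symmetric second derivative:
$$\underline D^2\Phi_j\ge\int_{b_z>0}\Big(2\langle v_z,\dot y\rangle^2+2b_z\nabla^2b_z(\dot y,\dot y)\Big)dm_j-2d\,|\nabla_t\dot y| .\tag{3.4}$$

The integral of the first term is at least $c_1|\dot y|^2$, by (3.2). Expanding $(\langle v_z,\dot y\rangle-\lambda b_z)^2\ge0$ shows that it is also at least $2\lambda\Phi_j'-2\lambda^2\Phi_j$.

For the second term, let $\gamma_v$ be the geodesic from $y(t)$ with unit direction $v$, and let $\xi_\tau$ be the parallel transport of $\dot y$ along it. Put $k(\tau,v)=R(\xi_\tau,\gamma_v',\gamma_v',\xi_\tau)\ge0$. The second variation formula with the field $(1-\tau/l_z)\xi_\tau$ gives
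$$\nabla^2b_z(\dot y,\dot y)\ge-\frac{|\dot y|^2}{l_z}+\int_0^{l_z}(1-\tau/l_z)^2\,k(\tau,v_z)\,d\tau .\tag{3.5}$$
Since $\int l_z^{-1}dm_j\le C/j$, the contribution of the negative term to (3.4) tends to zero locally uniformly. Under (A) we discard the last integral.

Under (B) we keep the part with $z\in E_j(y(t))$ and $\tau\le L$. For large $j$ it contributes to (3.4) at least
$$\tfrac14\,d\,L\int_0^1\!\!\int k(L\tau,v)\,d\omega_{j,y(t)}(v)\,d\tau .$$
Expand the components of $R$ in normal coordinates and a radially parallel frame. For any $N$, the function $k(L\tau,v)$ differs from a polynomial of degree at most $2N+2$ by $O((L/\ell)^N)|\dot y|^2$. Choose $N$ with $(L/\ell)^N\le d^{-3}$. Since $\max_vk(0,v)\ge\operatorname{Ric}(\dot y,\dot y)/n$, (3.2) bounds the contribution below by $\Gamma(\dot y,\dot y)$.

A continuous lower bound for the lower symmetric second derivative of a continuous function also holds for its distributional second derivative. Letting $j\to\infty$ gives (3.3). ∎

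From now on, $\chi\ge0$ is a fixed smooth radial function on $\mathbb R^n$, supported in the open unit ball, with integral one.

### 3.2. Smoothing under Condition 1.2 (B)

We use the Riemannian convolution of Greene and Wu [GW], at a variable scale:
$$2w(x)=r(x)^2=\int_{T_xM}F\big(\exp_x(s(x)v)\big)\chi(v)\,dv .\tag{3.6}$$
The kernel of this operator has integral one, and its $x$-derivatives of order $k$ are $O(s^{-n-k})$. The oscillation of $F$ on $B(x,s)$ is $O(d\,s)$. Hence
$$r\asymp d,\qquad|\nabla^kw|\le Cd\,s^{1-k}\quad(1\le k\le4).\tag{3.7}$$

To bound the Hessian from below, fix $x$ and a unit vector $\xi\in T_xM$. Let $x(t)$ be the geodesic with initial velocity $\xi$. For $|v|\le1$ let $v(t)$ be the parallel transport of $v$, and put
$$y_v(t)=\exp_{x(t)}\big(s(x(t))v(t)\big).$$
Below, $d,\ell,L,s$ are evaluated at $x$. Let $P$ be the radially parallel extension of $\xi$ to $B=B(x,s)$, and set
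$$\kappa=d^{-2}+\sup_B\operatorname{Ric}(P,P)\le C\ell^{-2}.$$
The point of the next lemma is that the acceleration of $y_v$ is controlled by $\kappa$, which may be much smaller than $|R|$.

**Lemma 3.3.** *At $t=0$ and for large $d$,*
$$|\dot y_v|=1+O(s/\ell),\qquad|\nabla_t\dot y_v|\le Cs\kappa+Cs/(d\ell),\tag{3.8}$$
$$\int\operatorname{Ric}(\dot y_v,\dot y_v)\chi(v)\,dv\ge c\kappa-Cd^{-2}.\tag{3.9}$$

*Proof.* *Step I.* Let $\varphi$ be a linear combination, with bounded constant coefficients, of components of $R$ in a radially parallel frame. We view it in normal coordinates on $B$. Since $s/\ell$ decays like a power of $d$, a Taylor polynomial of fixed degree approximates $\varphi$ and $s\,\partial\varphi$ up to $O(d^{-2})$. Equivalence of norms on polynomials gives
$$s\sup_B|\partial\varphi|\le C\Big(\sup_B|\varphi|+d^{-2}\Big),\qquad\sup_B|\varphi|\le C\Big(\int|\varphi(sv)|\chi(v)\,dv+d^{-2}\Big).\tag{3.10}$$
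By (1.2) we have on $B$
$$|R(\cdot,P,P,\cdot)|\le\kappa,\qquad|R(P,\cdot,\cdot,\cdot)|\le C\sqrt\kappa/\ell .\tag{3.11}$$
For a variation through radial geodesics with tangent $T$ and variation field $X$, we have $\nabla_T\nabla_XP=R(T,X)P$. Hence $|\nabla P|\le Cs\sqrt\kappa/\ell$. Apply the first bound of (3.10) to the two tensor fields in (3.11) and use the Leibniz rule. This yields
$$|(\nabla R)(\cdot,P,P,\cdot)|\le C\kappa/s,\qquad|(\nabla R)(P,\cdot,\cdot,\cdot)|\le C\sqrt\kappa/(s\ell).\tag{3.12}$$

*Step II.* Consider the map $(\tau,t)\mapsto\exp_{x(t)}(\tau s(x(t))v(t))$ for $0\le\tau\le1$. Put $T=\partial_\tau$, $J=\partial_t$ and $Y=\nabla_tJ$. A prime denotes $\nabla_\tau$, and all estimates are at $t=0$. We have $|T|\le s$, $J(1)=\dot y_v$ and $Y(1)=\nabla_t\dot y_v$.

The Jacobi equation $J''=R(T,J)T$ shows that $Z=J-P$ solves
$$Z''=R(T,Z)T+R(T,P)T,\qquad Z(0)=0,\quad Z'(0)=\langle\nabla s,\xi\rangle v .$$
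Here $|Z'(0)|\le Cs/d\le Cs\sqrt\kappa$. By (3.11) and Gronwall's inequality,
$$|J-P|+|J'|\le Cs\sqrt\kappa .\tag{3.13}$$
This gives the first assertion of (3.8). It also gives
$$\operatorname{Ric}(J,J)\ge\operatorname{Ric}(P,P)-C(s/\ell)\kappa,$$
so (3.9) follows from the second bound of (3.10). Finally, (3.11)–(3.13) and $|\nabla R|\le C\ell^{-3}$ imply
$$|R(J,\cdot,\cdot,\cdot)|\le C\sqrt\kappa/\ell,\qquad|(\nabla R)(\cdot,J,J,\cdot)|\le C\kappa/s .\tag{3.14}$$

*Step III.* We have $Y'=\nabla_tJ'+R(T,J)J$. Differentiating again and using the Jacobi equation gives
$$\begin{aligned}Y''={}&R(T,Y)T+(\nabla_JR)(T,J)T+(\nabla_TR)(T,J)J\\&+R(J',J)T+3R(T,J)J'+R(T,J')J .\end{aligned}$$
The last four terms are $O(s\kappa)$ by (3.13) and (3.14). For the remaining source term, the second Bianchi identity gives
$$(\nabla_JR)(T,J,T,e)=-(\nabla_TR)(T,J,e,J)-(\nabla_eR)(T,J,J,T).$$
On the right, $J$ occurs in both pairs of arguments. So this term is also $O(s\kappa)$ by (3.14). The initial data are
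$$Y(0)=0,\qquad Y'(0)=\nabla^2s(\xi,\xi)\,v+sR(v,\xi)\xi=O\big(s/(d\ell)+s\kappa\big).$$
Gronwall's inequality completes the proof of (3.8). ∎

Let $\mathcal E_v$ be the function $\mathcal E$ of Proposition 3.2 for the curve $y_v$. Since $s/L\to0$, Lemma 3.3 gives at $t=0$
$$\int\mathcal E_v\,\chi(v)\,dv\ \ge\ c\,d\,L\kappa-Cd\,s\kappa-C\Big(\frac Ld+\frac s\ell\Big)\ \ge\ 2Q(\xi,\xi)-Cd^{-\varepsilon}.$$
Here $\varepsilon>0$ is small and $Q=c'd\,L\operatorname{Ric}$ with $c'>0$ small.

Now integrate (3.3) for the curves $y_v$ against $\chi(v)\,dv$. By (3.6) this gives inequalities for the smooth function $2w(x(t))$. Their right sides are continuous in $t$, so they hold pointwise. In the second inequality take $\lambda=w'/(2w)$, evaluated at $t=0$. Its left side becomes $2rr''$. We obtain
$$\nabla^2w\ge Q+(c_1/4-Cd^{-\varepsilon})g,\qquad r\nabla^2r\ge Q-Cd^{-\varepsilon}g .$$
This is Condition 2.1 (2).

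Condition 2.1 (3) holds with $\rho_0=\rho_1=0$ and $\rho_2=\Delta w$. Indeed, (3.7) gives $|\rho_2|+|\nabla\rho_2|\le Cd^{1-a_0}$ and $|\Delta\rho_2|\le Cd^{1-3a_0}$, and $a_0>1/3$.

### 3.3. Smoothing under Condition 1.2 (A)

Derivatives of $R$ are now not controlled, so we use a kernel depending only on the distance. Let $\zeta$ be smooth and radial, supported in the open unit ball of $\mathbb R^n$, with integral one. Identifying $\zeta$ with its radial profile, put
$$\mathcal M_\zeta F(x)=\frac{\int\zeta(\operatorname{dist}(x,y)/s(x))F(y)\,dy}{\int\zeta(\operatorname{dist}(x,y)/s(x))\,dy}.$$
We define $2w=r^2=\mathcal M_\chi F$ and $Q=0$. The small parameter is
$$\eta=d\,s/\ell^2=O(d^{\,1+a_0-2a}).$$

**Comparison with Euclidean convolution.** Fix $x$. For $u\in T_xM$ put $\tilde F(u)=F(\exp_xu)$ and $\tilde s(u)=s(x)+\langle\nabla s(x),u\rangle$, and let
$$\mathcal M^0_\zeta\tilde F(u)=\int\tilde F(u+\tilde s(u)v)\zeta(v)\,dv .$$
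We claim that
$$\big|\nabla^k\mathcal M_\zeta F(x)-\partial^k\mathcal M^0_\zeta\tilde F(0)\big|\le C\eta s^{2-k},\qquad k=0,1,2.\tag{3.15}$$

Both operators preserve constants, so we may replace $F$ by $F-F(x)=O(d\,s)$. Let $y=\exp_xu'$. Compare the function $\zeta(\operatorname{dist}(\cdot,y)/s(\cdot))$ at $x$ with $\zeta(|\cdot-u'|/\tilde s(\cdot))$ at $0$. Their values and gradients agree. By (1.1) and (3.1), their Hessians differ by $O(\ell^{-2})$. The volume density is $1+O(s^2/\ell^2)$.

Thus the $k$th derivatives of the numerator and denominator differ from their Euclidean counterparts by $O(d\,s^{n+3-k}\ell^{-2})$ and $O(s^{n+2-k}\ell^{-2})$, respectively. The Euclidean denominator is $\tilde s^{\,n}$, and the quotient rule proves (3.15). In particular, (3.7) holds for $k=1,2$.

**Convexity.** By (3.3), $F-\frac{c_1}2\operatorname{dist}(x,\cdot)^2$ is geodesically convex in the region of large $d$. So is $\sqrt F$. To see this, mollify the second inequality of (3.3) in $t$ and then optimize in $\lambda$.

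We transfer this convexity to normal coordinates. Let $u(\theta)$, $0\le\theta\le1$, represent the minimizing geodesic between $u_0,u_1\in B(0,2s)$, and put $u_\theta=(1-\theta)u_0+\theta u_1$. For $|z|\le s$, integrate the Hessian estimate (1.1) for $\operatorname{dist}(\exp_xz,\cdot)^2$ along this geodesic. Together with the metric estimate in (1.1), this gives
$$|u(\theta)-z|^2=|u_\theta-z|^2+O(s^4/\ell^2).$$
Subtracting the case $z=0$ and varying $z$, we find $|u(\theta)-u_\theta|\le Cs^3/\ell^2$.

The Hyers–Ulam theorem [HU] states that a function on an open convex subset of $\mathbb R^n$ which satisfies the convexity inequality up to an additive error $e$ lies within $C_ne$ of a convex function. Our two convex functions have Lipschitz constants $O(d)$ and $1$ on $B(x,Cs)$. Hence there are convex functions $\varphi_1$ and $\varphi_2>0$ on $B(0,2s)$ with
$$\tilde F=\varphi_1+\tfrac{c_1}2|u|^2+O(\eta s^2)=\varphi_2^2+O(\eta s^2).$$

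Since $\tilde s$ is affine and $\chi\ge0$, the functions $\mathcal M_\chi^0\varphi_1$ and $(\mathcal M^0_\chi\varphi_2^2)^{1/2}$ are convex near $0$. The Hessian of $\mathcal M_\chi^0|u|^2$ is at least $2$. A uniform error $O(\eta s^2)$ changes the $k$th derivatives of $\mathcal M^0_\chi\tilde F$ by $O(\eta s^{2-k})$. Therefore (3.15) gives
$$\nabla^2w\ge(c_1/2-C\eta)g,\qquad r\nabla^2r=\nabla^2w-\frac{\nabla w\otimes\nabla w}{2w}\ge-C\eta g .$$
This is Condition 2.1 (2).

**Splitting of $\Delta w$.** The radial functions $\chi_1=-\operatorname{div}(v\chi)$ and $\chi_2=\Delta\chi$ have integral zero. Put $S_i=\mathcal M_{\chi+\chi_i}F-\mathcal M_\chi F$. By (3.15),
$$|\nabla^kS_i|\le Cd\,s^{1-k},\qquad k=0,1,2.\tag{3.16}$$
Let $U(u,h)=\int\tilde F(u+hv)\chi(v)\,dv$. Its derivatives of order $k\ge1$ at $(0,s)$ are $O(d\,s^{1-k})$, and
$$h\,\partial_hU=\int\tilde F(u+hv)\chi_1(v)\,dv,\qquad h^2\Delta_uU=\int\tilde F(u+hv)\chi_2(v)\,dv .$$
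Using (3.15), (3.1) and $s/d\le\eta$, we obtain at $x$
$$\begin{aligned}2\Delta w&=\Delta_uU+2\langle\nabla s,\nabla_u\partial_hU\rangle+|\nabla s|^2\partial_h^2U+O(\eta)\\&=s^{-2}S_2+2s^{-1}\langle\nabla s,\nabla S_1\rangle+O(\eta).\end{aligned}$$
Set $\rho_1=s^{-1}\langle\nabla s,\nabla S_1\rangle$ and $\rho_2=\frac12s^{-2}S_2$, and let $\rho_0=O(\eta)$ be the remainder. By (3.1) and (3.16),
$$|\rho_1|\le C,\qquad|\nabla\rho_1|\le C/s,\qquad|\nabla^k\rho_2|\le Cd\,s^{-1-k}\quad(k=0,1,2).$$
Since $a_0>1/3$, Condition 2.1 (3) follows.

### 3.4. Proofs of Theorems 1.3 and 1.4

In both cases $r\asymp d$, and (3.7) for $k=1,2$ gives $|\nabla r|\le C$ and $|\nabla^2r|\le C/s$. Integrating the lower bound on $\nabla^2w$ along minimizing geodesics from $o$ gives $|\nabla w|\ge cd$ for large $d$. Hence $\liminf|\nabla r|>0$. So Condition 2.1 (1)–(3) holds for small $\varepsilon$.

Proposition 1.5 now applies to $-\Delta$. An element of its kernel is constant, hence zero because the volume is infinite. The spectrum is $[0,\infty)$ by [Wa]. This proves Theorem 1.3.

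For the Hodge Laplacian, the Weitzenböck formula gives $H=\nabla^*\nabla+V$, where $V$ and $\Omega$ are linear in $R$ with parallel coefficients. Under (B),
$$|V|+|\nabla_{\nabla w}V|\le Cd\,\ell^{-3}=Cd^{\,1-3a}.$$
By (1.2) and the choice of $Q$ in Subsection 3.2,
$$|\Omega(\xi,\nabla w)|^2\le Cd^2\ell^{-2}\operatorname{Ric}(\xi,\xi)\le Cd^{\,1-a_1-2a}\,Q(\xi,\xi).$$
Both exponents are negative. Thus Condition 2.1 (4) holds after decreasing $\varepsilon$, and Proposition 1.5 proves Theorem 1.4. ∎

## Appendix A. Examples

Let $N$ be any norm on $\mathbb R^n$ and let $1/3<a<1$. The function $U(x,h)=\int N(x+hv)\chi(v)\,dv$ is smooth and convex for $h>0$. Its derivatives of order $k\ge1$ are $O(h^{1-k})$. Choose $C_0\ge\sup|\partial_hU|$ and put
$$G(x,z)=U\big(x,(1+z)^a\big)-C_0(1+z)^a-z,\qquad z>-1 .$$
The function $U(x,h)-C_0h$ is convex and non-increasing in $h$, while $(1+z)^a$ is concave. Hence $G$ is convex and $\partial_zG\le-1$. Moreover $G\to N(x)+1>0$ as $z\to-1$.

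The set $M=\{G=0\}$ is therefore the graph of a smooth convex function $\varphi$ on $\mathbb R^n$. As $|x|\to\infty$,
$$\varphi(x)=N(x)+O(|x|^a),\qquad\partial^k\varphi(x)=O(|x|^{a(1-k)})\quad(k\ge1).$$
As a convex Lipschitz graph, $M$ satisfies Condition 1.1. By the Gauss equation it satisfies Condition 1.2 (B) with $\mu=2a$.

The cone at infinity of $M$ is the graph of $N$. For $N(x)=\max_i|x_i|$ and $n\ge3$, this cone is intrinsically singular along rays. The curvature of $M$ is then not $O(d^{-2})$.
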